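\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A short proof of Positselski's Koszulity criterion]
{$K(\pi,1)$-ness $=$ generation in degree one: \\
a short proof of Positselski's \\ Koszulity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

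\begin{abstract}
 Positselski proved that an augmented DG-algebra has Koszul cohomology
exactly when it is quasi-formal and of the $K(\pi,1)$ type.
 We give a short self-contained proof, valid over any field and with no
finiteness or boundedness assumptions.
 It uses neither DG-coalgebras nor bar-cobar duality.
 In their place, one explicit homotopy shows that the cohomology of
the bar construction counts the generators of a minimal model, and this
yields both implications.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 A graded algebra $H$ over a field~$k$ is \emph{connected} if $H^0=k$
and $H^i=0$ for $i<0$.
 It is \emph{Koszul}~\cite{Pr} if, in addition, $\Tor^H_{pq}(k,k)=0$
whenever the homological degree~$p$ differs from the internal
degree~$q$.
 The main theorem of Positselski's paper~\cite[Theorem~4.3]{Pos},
which grew out of~\cite[Section~9.11]{Partin}, says that the cohomology
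$H^*(A)$ of an augmented DG-algebra $A$ is Koszul if and only if
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $A$ is \emph{of the $K(\pi,1)$ type}: some chain of
 quasi-isomorphisms of augmented DG-algebras joins $A$ to the cobar
 construction $\Cob(C)$ of an ungraded conilpotent coalgebra~$C$; and
\item $A$ is \emph{quasi-formal}: its Eilenberg--Moore spectral
 sequence has $d_r=0$ for all $r\ge2$.
\end{enumerate}

 Part of this is immediate from the spectral sequence: connected
cohomology is Koszul precisely when (ii)~holds and the bar construction
$\Br(A)$ has cohomology only in degree~$0$.
 The real task is to identify the latter condition with~(i).

 In~\cite{Pos} this is done by derived Koszul duality.
 One replaces $A$ by a free resolution with generators of positive
degrees, regards its bar construction as a DG-coalgebra, and uses
the adjunction between $\Cob$ and $\Br$.
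 Three comparison theorems are then
needed~\cite[Propositions~3.1 and~3.2]{Pos}, each with its own
filtration argument: the counit $\Cob\Br(A)\to A$ is
a quasi-isomorphism; so is the unit $C\to\Br\Cob(C)$; and $\Cob$
preserves quasi-isomorphisms of nonnegatively graded DG-coalgebras.
 We know of no other published proof in this generality.

 We show that the adjunction and all three comparison theorems can be
dispensed with, if the free resolution is built in order of increasing
degree.
 The resolution is then minimal, and the homotopy ``split off the first
letter'' identifies its generators of degree $i+1$ with a basis of
$H^i\Br(A)$, for all $i>0$.
 When these spaces vanish, all the generators have degree~$1$,
so \emph{the resolution is itself the required cobar construction}.
 The same computation gives the converse, since $\Cob(C)$ is minimal.
 Throughout, $\Br(A)$ is merely a complex; its comultiplication is
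never used.

 The tools are classical, and only their use for this theorem is claimed
here.
 Minimal models and their construction are due to
Sullivan~\cite[Section~5]{Sul}; Cirici and Roig~\cite{CR} extend
the construction to algebras over operads, associative algebras
included, in characteristic~$0$.
 The homotopy is the usual one for the bar construction of a free
algebra; compare~\cite[Section~19]{FHT}.
 For commutative DG-algebras over~$\mathbb Q$, it is customary to express
the $K(\pi,1)$ property through the minimal model, as in the work of
Bloch and Kriz~\cite{BK}, and Papadima and Yuzvinsky~\cite{PY} related
this property to Koszulity.
 Their paper is the closest precedent for our point of view.
 We do not invoke any of these results.
 Our only prerequisites are long exact sequences, the K\"unneth formula
over a field, and the standard facts about the spectral sequence stated
in Section~\ref{spectral-secn}.

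\Section{Koszulity $=$ Quasi-Formality $+$ Vanishing of Bar Cohomology}
\label{spectral-secn}

 The ground field $k$ is arbitrary.
 DG-algebras are associative, unital, and $\Z$-graded, with
differentials of degree~$+1$.
 They are all augmented, and morphisms respect the augmentations.
 We write $A_+$ for the augmentation ideal and $|a|$ for the degree of
a homogeneous element.

 The \emph{bar construction} $\Br(A)=\bigoplus_{p\ge0}A_+[1]^{\ot p}$
is spanned by the tensors $[a_1|\dots|a_p]$ with homogeneous
$a_j\in A_+$.
 Put $e_j=|a_1|+\dots+|a_j|-j$.
 Such a tensor has degree~$e_p$, and the differential is
$\delta=d+\partial$, where
\begin{align*}
 d[a_1|\dots|a_p]&=-\sum\nolimits_{j=1}^p(-1)^{e_{j-1}}
   [a_1|\dots|da_j|\dots|a_p], \\
 \partial[a_1|\dots|a_p]&=\sum\nolimits_{j=1}^{p-1}(-1)^{e_j}
   [a_1|\dots|a_ja_{j+1}|\dots|a_p].
\end{align*}

 The tensors with at most $p$ entries span a subcomplex $F_p$, and
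the cohomology of $F_p/F_{p-1}$ is $H^*(A_+)[1]^{\ot p}$ by
the K\"unneth formula.
 Hence a quasi-isomorphism of DG-algebras induces quasi-isomorphisms
on all the $F_p$, by induction, and so on their union.
 Thus \emph{$H^*\Br(A)$ is a quasi-isomorphism invariant of~$A$}.

 The spectral sequence of the filtration $F$ is
the \emph{Eilenberg--Moore spectral sequence}.
 Its first page is the bar complex of $H^*(A)$, so
$$
 E_2^{pq}=\Tor^{H^*(A)}_{pq}(k,k), \qquad
 d_r\colon E_r^{pq}\rarrow E_r^{p-r,\,q-r+1}.
$$
 The spectral sequence of an exhaustive increasing filtration with
$F_{-1}=0$ converges to the cohomology of
the complex~\cite[Theorem~5.5.1]{Wei}.
 So $E_\infty^{pq}=\gr^F_pH^{q-p}\Br(A)$, and $H^i\Br(A)=0$ if and only
if $E_\infty^{p,\,p+i}=0$ for all~$p$.

 The next lemma is common to our proof and that of~\cite{Pos};
see also He and Wu~\cite[Proposition~2.3]{HW}.

\begin{lem} \label{spectral}
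 Assume that $H^*(A)$ is connected.
 Then $H^*(A)$ is Koszul if and only if $A$ is quasi-formal and
$H^i\Br(A)=0$ for all $i\ne0$.
\end{lem}

\begin{proof}
 Koszulity says that $E_2$ is concentrated on the diagonal $p=q$.
 This forces quasi-formality, because each $d_r$ raises $q-p$ by one.
 For a quasi-formal $A$ we have $E_2=E_\infty$, and $E_\infty$ is
concentrated on the diagonal exactly when $H^i\Br(A)=0$ for all $i\ne0$.
\end{proof}

\Section{Noncommutative Minimal Models}

 Let $X$ be a set of \emph{letters}, each having a positive degree.
 The free graded algebra $k\langle X\rangle$ has the words in $X$ as
a basis, and is augmented by sending the letters to zero.
 We call a DG-algebra $M=(k\langle X\rangle,d)$ \emph{minimal} if
the letters can be given positive integer \emph{weights} $w(x)$ so that
\begin{equation} \label{minimality}
 \text{each $dx$ is a linear combination of words of length $\ge2$
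 and weight $<w(x)$.}
\end{equation}
 The weight of a word is the sum of the weights of its letters.
 This is a convenient form of Sullivan's decomposability and nilpotence
conditions.

\begin{prop} \label{model}
 If $H^*(A)$ is connected, then there is a quasi-isomorphism
$M\rarrow A$ with $M$ minimal.
\end{prop}

\begin{proof}
 For a morphism $f\colon M\rarrow A$, let $H^*(A,M)$ be the cohomology
of the cone, that is, of the complex with $M_+^{i+1}\oplus A_+^i$ in
degree~$i$ and $d(z,a)=(dz,\,f(z)-da)$.
 It vanishes if and only if $f$ is a quasi-isomorphism.
 For $n\ge1$, call $f$ an \emph{$n$-stage} if $M$ is minimal with
letters of degrees $\le n$, and $H^i(A,M)=0$ for $i<n$.
 By assumption, $k\rarrow A$ is a $1$-stage.

 Given an $n$-stage, choose cocycles $(z_y,a_y)$, \,$y\in Y$,
representing a basis of $H^n(A,M)$.
 Form $M'\supset M$ by adjoining the elements of $Y$ as new letters of
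degree~$n$, with $dy=z_y$ and $f(y)=a_y$.
 Since $dz_y=0$ and $f(z_y)=da_y$, this defines a DG-algebra and
a morphism $M'\rarrow A$.
 The finitely many words in $z_y$ have degree $n+1$, hence
length~$\ge2$.
 Taking $w(y)$ larger than their weights, we see that $M'$ is minimal.

 The inclusion of the cones gives an exact sequence
$$
 H^i(M'/M)\overset{\gamma_i}\rarrow H^i(A,M)\rarrow H^i(A,M')\rarrow
 H^{i+1}(M'/M)\overset{\gamma_{i+1}}\rarrow H^{i+1}(A,M).
$$
 The complex $M'/M$ vanishes in degrees $<n$, and in degree~$n$ it has
the basis $Y$, consisting of cocycles.
 As $\gamma_n(y)$ is the class of $(z_y,a_y)$, the map $\gamma_n$ is
bijective.
 Therefore $M'\rarrow A$ is again an $n$-stage, and the map
$H^n(A,M)\rarrow H^n(A,M')$ is zero.

 Repeat this step, always keeping the weights already chosen.
 Cohomology commutes with increasing unions, so the union of
$M\subset M'\subset M''\subset\dotsb$ is an $(n+1)$-stage.
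 We obtain an increasing sequence of $n$-stages, $n=1,2,\dots$, and its
union is the desired quasi-isomorphism.
\end{proof}

 A coaugmented coalgebra $C$ amounts to a vector space $V=C/k$ with
a coassociative map $\Delta\colon V\rarrow V\ot V$.
 Its \emph{cobar construction} $\Cob(C)$ is the tensor algebra of $V$,
with $V$ placed in degree~$1$ and $d|_V=\Delta$.
 Conversely, a derivation $d$ of degree~$1$ of this tensor algebra is
given by an arbitrary linear map $\Delta\colon V\rarrow V\ot V$, and
$d^2|_V=(\Delta\ot\id-\id\ot\Delta)\Delta$.
 So every DG-algebra $(k\langle X\rangle,d)$ with all letters of
degree~$1$ is a cobar construction.

 Let $N_m=N_m(C)$ be the kernel of the iterated comultiplication
$\Delta^{(m)}\colon V\rarrow V^{\ot m+1}$, where $\Delta^{(0)}=\id$;
thus $0=N_0\subset N_1\subset\dotsb$.
 The coalgebra $C$ is \emph{conilpotent} if $V=\bigcup_mN_m$.
 Since $\Delta^{(m)}=(\Delta^{(m-1)}\ot\id)\Delta=
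(\id\ot\Delta^{(m-1)})\Delta$, we have
\begin{equation} \label{recursion}
 N_m=\{\,v\in V : \Delta(v)\in N_{m-1}\ot N_{m-1}\,\}, \qquad m\ge1.
\end{equation}

\begin{lem} \label{cobar}
 The minimal DG-algebras with all letters of degree~$1$ are exactly
the cobar constructions of conilpotent coalgebras.
\end{lem}

\begin{proof}
 Let $\Cob(C)$ be minimal and $x$ be a letter.
 The words in $\Delta^{(m)}(x)$ have length $m+1$ and weight at most
$w(x)$, so there are none when $m\ge w(x)$.
 Hence $C$ is conilpotent.

 Conversely, let $C$ be conilpotent.
 Choose a basis of $V$ by successively extending bases of $N_1$,
$N_2$,~\dots, and give weight $3^m$ to the vectors added at
the $m$-th step.
 Then \eqref{minimality} follows from~\eqref{recursion}, because
$2\cdot3^{m-1}<3^m$.
\end{proof}

\Section{Bar Cohomology Counts the Generators}

 The following computation takes the place of bar-cobar duality.

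\begin{prop} \label{count}
 Let $M=(k\langle X\rangle,d)$ be minimal, and let $V$ be the graded
vector space with the basis~$X$.
 Then $H^*\Br(M)\simeq k\oplus V[1]$.
 In particular, $H^i\Br(M)=0$ for all $i\ne0$ if and only if all
the letters have degree~$1$.
\end{prop}

\begin{proof}
 The tensors $[u_1|\dots|u_p]$ whose entries are nonempty words form
a basis of $\Br(M)$.
 The map $\partial$ preserves the total number of letters and the total
weight of such a tensor.
 By~\eqref{minimality}, the map $d$ strictly increases the former and
strictly decreases the latter.
 So the basis tensors with at least two letters span a subcomplex $K$,
and $\Br(M)/K=k\oplus V[1]$ has zero differential.
 We have to show that $K$ is acyclic.

 Define $h\colon K\rarrow K$ by splitting off the first letter:
$$
 h[x|u_2|\dots|u_p]=0, \qquad
 h[xu|u_2|\dots|u_p]=(-1)^{|x|-1}[x|u|u_2|\dots|u_p],
$$
where $x$ is a letter and $u$ is a nonempty word.
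 Then $\partial h+h\partial=\id_K$.
 Indeed, if $b=[x|u_2|\dots|u_p]$ lies in $K$, then $p\ge2$; the map
$h$ takes the first term of $\partial b$ to $b$ and kills the others.
 If $b=[xu|u_2|\dots|u_p]$, then the first term of $\partial hb$
is~$b$, and the others cancel against $h\partial b$, since the extra bar
lowers each of the corresponding exponents $e_j$ by one.

 Consequently, any cocycle $z\in K$ satisfies
$$
 z-\delta hz\,=\,z-(\delta h+h\delta)z\,=\,-(dh+hd)z.
$$
 As $h$ preserves the weight, subtracting the coboundary $\delta hz$
lowers the largest weight occurring in~$z$.
 Weights are positive integers, so finitely many such subtractions
reduce $z$ to zero.
\end{proof}

\begin{ex}
 The weights cannot be omitted.
 Take one letter $x$ of degree~$1$ with $dx=x^2$; this is the cobar
construction of a nonconilpotent coalgebra.
 Here $d(x^n)=x^{n+1}$ for all odd~$n$, so $k\rarrow M$ is
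a quasi-isomorphism.
 Thus $H^*\Br(M)=k$, although $V\ne0$.
\end{ex}

\Section{Koszulity $=$ Quasi-Formality $+$ $K(\pi,1)$-ness}

 We can now prove Positselski's theorem~\cite[Theorem~4.3]{Pos}.

\begin{thm} \label{main}
 Let $A$ be an augmented DG-algebra over a field.
 Then $H^*(A)$ is Koszul if and only if $A$ is both quasi-formal and
of the $K(\pi,1)$ type.
 In this case there is a quasi-isomorphism $\Cob(C)\rarrow A$ with $C$
a conilpotent coalgebra.
\end{thm}

\begin{proof}
 Let $H^*(A)$ be Koszul.
 By Lemma~\ref{spectral}, $A$ is quasi-formal and $H^i\Br(A)=0$ for
$i\ne0$.
 Proposition~\ref{model} provides a quasi-isomorphism $M\rarrow A$ with
$M$ minimal.
 Since $H^*\Br(M)\simeq H^*\Br(A)$, all the letters of $M$ have
degree~$1$ by Proposition~\ref{count}.
 So $M=\Cob(C)$ with $C$ conilpotent, by Lemma~\ref{cobar}.

 Conversely, let $A$ be quasi-formal and joined by quasi-isomorphisms to
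$\Cob(C)$, with $C$ conilpotent.
 Then $H^*(A)\simeq H^*\Cob(C)$ is connected.
 By Lemma~\ref{cobar} and Proposition~\ref{count}, we have
$H^i\Br(A)\simeq H^i\Br(\Cob(C))=0$ for $i\ne0$.
 So $H^*(A)$ is Koszul, by Lemma~\ref{spectral}.
\end{proof}

 The introduction of~\cite{Pos} also states the criterion for
a coaugmented coalgebra~$D$ (see~\cite[Corollary~5.3]{Pbogom} for
an earlier part of it).
 For completeness we deduce this form, too.
 Put $H^*(D)=H^*\Cob(D)$, and let $\Nilp D\subset D$ be the maximal
conilpotent subcoalgebra, so that $(\Nilp D)/k=\bigcup_mN_m(D)$.

\begin{cor}
 The algebra $H^*(D)$ is Koszul if and only if\/ $\Cob(D)$ is
quasi-formal and the map $H^*(\Nilp D)\rarrow H^*(D)$ is bijective.
\end{cor}

\begin{proof}
 The ``if'' part is a case of Theorem~\ref{main}.
 For ``only if'', the theorem gives quasi-formality and
a quasi-isomorphism $\Cob(C)\rarrow\Cob(D)$ with $C$ conilpotent.
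 The latter is induced by its degree-one component
$g\colon C/k\rarrow D/k$, which commutes with~$\Delta$.
 It is enough to check that $g\colon N_m(C)\rarrow N_m(D)$ is bijective
for all~$m$, for then $g$ identifies $C$ with $\Nilp D$.

 The case $m=0$ is trivial.
 For $m\ge1$, let $Z_{m-1}$ be the kernel of
$d\colon N_{m-1}^{\ot2}\rarrow N_{m-1}^{\ot3}$.
 By~\eqref{recursion}, each of the two coalgebras has a natural exact
sequence
$$
 0\rarrow H^1\rarrow N_m\overset{\Delta}\rarrow Z_{m-1}\rarrow H^2.
$$
 If $g$ is bijective on $N_{m-1}$, then it induces a bijection on
$Z_{m-1}$, and hence on $N_m$ by the five lemma.
\end{proof}

\bigskip
\end{document}
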